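\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \restatedref}
\newenvironment{xthm}[1]{\def\restatedref{\ref{#1}}\begin{restated}}{\end{restated}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathscr T}
\newcommand{\cB}{\mathscr B}
\newcommand{\cX}{\mathscr X}
\newcommand{\cP}{\mathscr P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Y}{\widehat Y}
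\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\RBS}{RBS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Reductive Borel--Serre and relative K-theory]{The homotopy groups of the reductive Borel--Serre compactification and relative K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the reductive Borel--Serre compactification associated with a neat principal congruence subgroup $\SL_n(\cO,I)$ has the relative K-group $K_i(\cO,I)$ as its $i$'th homotopy group for all $2\le i\le n-2$. This extends the computation of its fundamental group by Ji--Murty--Saper--Scherk and Bass--Milnor--Serre to all degrees below the rank. More generally, for any non-zero ideal $I$ in any Dedekind domain $R$, we construct an $(n-1)$-connected map from the level $I$ reductive Borel--Serre category of $R^n$ to the identity component of $K(R,I)$. In particular, these categories satisfy integral homological stability with slope one, which for $I=R$ answers a question of Randal-Williams.
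\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{Background.}
Let $\cO$ be the ring of integers in a number field, let $n\geq 2$, and let $I\neq0$ be an ideal such that the principal congruence subgroup $\SL_n(\cO,I)$ is neat; any $I\subseteq N\cO$ with $N\ge3$ will do. Denote by $\Y_n(I)$ Zucker's reductive Borel--Serre compactification of the associated locally symmetric space (\cite{Zucker}). Ørsnes Jansen determined its exit path $\infty$-category and deduced that $\Y_n(I)$ has the weak homotopy type of an explicit category of parabolic subgroups (\cite{OJ1}). This turns the problem of identifying the homotopy type into algebra, and the purpose of this paper is to solve that problem in all degrees below the rank $n-1$.

\medskip

The answer in degree one is known. Ji--Murty--Saper--Scherk showed that $\pi_1\Y_n(I)$ is the quotient of $\SL_n(\cO,I)$ by the subgroup generated by its intersections with unipotent radicals (\cite{JMSS}). For $n\ge3$ this quotient is $SK_1(\cO,I)$, by the solution of the congruence subgroup problem due to Bass--Milnor--Serre (\cite{BMS}).

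\medskip

At full level, Clausen and Ørsnes Jansen generalised the categories of \cite{OJ1} to categories $\RBS(M)$ for projective modules $M$ over any ring $R$, and proposed them as a model for unstable algebraic K-theory (\cite{CJ}). Ørsnes Jansen proved that for Noetherian $R$ the spaces $|\RBS(R^n)|$ converge to $B\!\GL(R)^+$, and that for Euclidean $R$ they satisfy homological stability with slope one (\cite{OJ2}). Randal-Williams proved stability with slope $\frac12$ for all Dedekind domains. He also announced slope one for class number one, and raised the question of whether it holds in general (\cite[\S1.4]{RW1}, see also \cite{RW2}).

\medskip

At a proper level there is an obstacle: congruence subgroups do not satisfy homological stability. Already $H_1(\SL_n(\Z,p))\cong\mathfrak{sl}_n(\F_p)$ grows with $n$ (\cite{LS}), so the homology of $\SL_n(\cO,I)$ is not that of the relative K-theory space
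\[
K(\cO,I)=\operatorname{hofib}\big(K(\cO)\to K(\cO/I)\big).
\]
Stability and a relation with K-theory can be recovered by inverting the level (Charney, \cite{Charney84}), or by passing to the limit over a tower of levels (Calegari--Emerton and Calegari, \cite{CE,Calegari}). We show that compactifying removes the discrepancy entirely, with integer coefficients and at each finite level.

\medskip

\textbf{Main results.}
Let $K(\cO,I)_0$ be the identity component of $K(\cO,I)$, and let $SK(\cO,I)$ be its covering space corresponding to the subgroup $SK_1(\cO,I)\le K_1(\cO,I)$.

\begin{xthm}{thm:geometric}
Suppose $\SL_n(\cO,I)$ is neat. Up to weak equivalence, there is an $(n-1)$-connected map $\Y_n(I)\to SK(\cO,I)$. In particular,
\[
\pi_i\Y_n(I)\cong K_i(\cO,I)\qquad\text{for all }\ 2\le i\le n-2.
\]
\end{xthm}

For example, if $\cO=\Z$ and $p\ge5$ is prime, then $\pi_2\Y_n(p)$ has order $(p^2-1)/12$ for $n\ge4$, and $\pi_3\Y_n(p)\cong\Z/2$ for $n\ge5$. The theorem also shows that the integral homology $H_i(\Y_n(I))$ is independent of $n$ for $n\ge i+2$. The range is sharp for $n=2$ and $n=3$ (Remark \ref{rem:sharp}).

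\medskip

We deduce this from a purely algebraic statement. For a Dedekind domain $R$, a non-zero ideal $I$ and a finitely generated projective module $M$, we consider a category $\RBS(M,I)$ of flags in $M$, whose morphisms come from the level $I$ congruence subgroup of $\GL(M)$ (Definition \ref{def:X}). For $I=R$ it is the category $\RBS(M)$ of \cite{CJ}.

\begin{xthm}{thm:main}
For every Dedekind domain $R$, every non-zero ideal $I\subseteq R$ and every $n\ge1$, there is an $(n-1)$-connected map
\[
|\RBS(R^n,I)|\longrightarrow K(R,I)_0.
\]
\end{xthm}

To our knowledge, for proper ideals even the limiting case $n=\infty$ is new. For $I=R$ we answer the question of Randal-Williams, also for non-free modules: every stabilisation map $\RBS(M)\to\RBS(M\oplus W)$ is an isomorphism on integral homology in degrees $\le\rk M-3$ (Corollary \ref{cor:stab}). For Euclidean domains and $I=R$, the range of \cite{OJ2} is better than ours by one degree.

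\medskip

\textbf{Calculational tools.}
The proof has three ingredients. The first is a vanishing theorem for the homology of $\RBS(M,I)$ with coefficients depending only on the first member of a flag (Theorem \ref{thm:vanishing}). It allows us to resolve $\RBS(M,I)$ by unimodular sequences, with reductive Borel--Serre categories of smaller rank as stabilisers.

Such a resolution normally gives slope $\frac12$. The idea that a computation in rank two can kill the higher differentials, and so give slope one, is due to Suslin and Nesterenko--Suslin (\cite{NS}, see also \cite{Suslin}). Their argument takes place after dividing by the full general linear group, which we cannot do. Our second ingredient is a substitute which works at any level (Proposition \ref{prop:null}). It exploits the fact that a new summand may be placed at either end of a flag, a form of the commutativity found by Yuan and Ørsnes Jansen (\cite{Yuan,OJ2}).

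The third ingredient identifies the limit. We adapt the extension category from Quillen's proof of the ``$+=Q$'' theorem (\cite{Grayson}) to build a contractible category over a delooping of $K(R,I)$, whose fibres are the categories $\RBS(M,I)$.

\medskip

\textbf{Further work.}
We treat only linear groups over Dedekind domains. It is natural to ask for an analogue relating Siegel modular varieties to relative symplectic K-theory. We also do not know whether the range in Theorem \ref{thm:geometric} is sharp for $n\ge4$.

\medskip

\textbf{Notation and conventions.}
Throughout, $R$ is a Dedekind domain (possibly a field) and $I$ is a non-zero ideal (possibly $R$). A \emph{module} is a finitely generated projective $R$-module, and a bar denotes reduction modulo $I$.

We identify a category with its nerve. An \emph{equivalence} is a weak homotopy equivalence, unless we say equivalence of categories. Unions of subcategories are formed as simplicial subsets. By \emph{gluing} we mean the fact that a map of finite unions is an equivalence if it is so on each member and on each intersection of members. A map is \emph{$d$-connected} if it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$.

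A chain complex is \emph{$d$-connective} if its homology vanishes in degrees $<d$, and $[1]$ raises degrees by one. For a functor $\Psi$ from a category $\mathscr C$ to chain complexes, $C_*(\mathscr C;\Psi)$ is the total complex of $p\mapsto\bigoplus_{c_0\to\dots\to c_p}\Psi(c_0)$. A \emph{local system} is a functor to abelian groups which inverts all morphisms; it can equally be viewed as a functor on $\mathscr C^\op$.

\section{Reductive Borel--Serre categories with level}

We define the categories, compare the different ways of stabilising them, and collect the facts about unimodular sequences that we need.

\subsection{Definitions}

By Steinitz's theorem, a module $M$ of rank $n\ge1$ is isomorphic to $R^{n-1}\oplus\det M$; in particular, modules satisfy cancellation. Let $g(M)$ be the largest rank of a free summand. It is $n$ if $M$ is free and $n-1$ otherwise. The ring $\bar R$ is Artinian, so $\bar M$ is free. The map $\SL(M)\to\SL(\bar M)$ is surjective, since the target is generated by elementary matrices with respect to a decomposition of $M$ into modules of rank one, and these lift. Put
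\[
\Gamma(M)=\ker\big(\GL(M)\to\GL(\bar M)\big).
\]

A \emph{flag} in $M\ne0$ is a chain $F=\{F_1\subsetneq\dots\subsetneq F_r=M\}$ of non-zero summands. We write $F\le F'$ if every member of $F'$ is a member of $F$. Let $U_F\le\Gamma(M)$ be the subgroup of elements which preserve $F$ and act trivially on the associated graded. Note that $U_F$ fixes $F_1$ pointwise.

\begin{definition}\label{def:X}
The category $\RBS(M,I)$, which we abbreviate to $X(M)$, has as objects the flags in $M$ and as hom-sets
\[
X(M)(F,F')=\{\gamma\in\Gamma(M)\mid\gamma F\le F'\}/U_F.
\]
Composition is multiplication of representatives. We let $X(0)$ be a point.
\end{definition}

Let $\GL(R,I)=\bigcup_n\Gamma(R^n)$, and let $E(R,I)=\bigcup_nE_n(R,I)$ be the relative elementary subgroup. Then $K_1(R,I)=\GL(R,I)/E(R,I)$, and $E(R,I)=[\GL(R),\GL(R,I)]$ by \cite[V.2]{Bass}. Embedding $M$ as a summand of a free module therefore gives a well-defined homomorphism $\kappa\colon\Gamma(M)\to K_1(R,I)$. It is invariant under isomorphisms of modules and under adding an identity map, and it kills every $U_F$. So it defines a functor $\kappa\colon X(M)\to BK_1(R,I)$.

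We fix a $\Z[K_1(R,I)]$-module $\Lambda$ and view it as a local system through $\kappa$. \emph{Unless other coefficients are indicated, chains and homology of $X(M)$ and of categories over it are taken with coefficients in $\Lambda$.} The group $\GL(M)$ acts on $X(M)$ by conjugation. This action commutes with $\kappa$, as do all functors between such categories used below.

\subsection{Split flags and stabilisation}

Let $M=N\oplus V$ with $N,V\neq0$, and let $\mathscr V$ be a set of summands of $V$ with $V\in\mathscr V$; we allow $0\in\mathscr V$. Define a subcategory
\[
S(N,\mathscr V)\subseteq X(M)
\]
as follows. Its objects are the flags all of whose members have the form $N'\oplus V'$ with $0\ne N'\subseteq N$ and $V'\in\mathscr V$. Its morphisms are those represented by elements of $\Gamma(N)$. Intersecting with $N$ defines a faithful functor $\pi\colon S(N,\mathscr V)\to X(N)$, since $\Gamma(N)\cap U_F=U_{\pi F}$.

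\begin{lemma}\label{lem:split}
For every simplicial subset $K\subseteq X(N)$, the map $\pi^{-1}K\to K$ is an equivalence.
\end{lemma}
\begin{proof}
The functor $\pi$ is a cocartesian fibration. Indeed, a cocartesian lift of $[\gamma]\colon\pi F\to G$ is $[\gamma]\colon F\to F'$, where $F'$ consists of the members of $\gamma F$ whose intersection with $N$ belongs to $G$. By Quillen's Theorem A and induction over the simplices of $K$, it suffices to show that the fibres are contractible.

The fibre over $\{G_1\subsetneq\dots\subsetneq G_r\}$ is the poset of tuples $(C_1,\dots,C_r)$ of non-empty chains in $\mathscr V$ such that $V\in C_r$ and each member of $C_i$ is contained in each member of $C_{i+1}$. The order is reverse inclusion. On the subposet where $C_j=\{V\}$ for all $j>i$, the comparisons $C_i\subseteq C_i\cup\{V\}\supseteq\{V\}$ give a deformation into the subposet where also $C_i=\{V\}$. Taking $i=r,\dots,1$ in turn contracts the fibre.
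\end{proof}

There are three stabilisation functors $X(N)\to X(N\oplus V)$. On morphisms they are all given by $\gamma\mapsto\gamma\oplus1$, and on objects by
\[
i_VF=\{F_j\oplus V\}_j,\qquad \ell_VF=\{V\}\cup i_VF,\qquad r_VF=F\cup\{N\oplus V\}.
\]
They are homotopic over $BK_1(R,I)$: there is a natural transformation $\ell_V\to i_V$, and both $i_V$ and $r_V$ are sections of the equivalence $S(N,\{0,V\})\to X(N)$. When $V=Rv$ we write $i_v$ and $r_v$.

\begin{proposition}\label{prop:pi1}
The homomorphism $\kappa\colon\pi_1X(R^n)\to K_1(R,I)$ is an isomorphism for $n\ge3$. For every module $M$, so is $\kappa\colon\colim_k\pi_1X(R^k\oplus M)\to K_1(R,I)$.
\end{proposition}
\begin{proof}
As in \cite[Corollary 5.2]{OJ1}, the category $X(M)$ is connected with fundamental group $\Gamma(M)/E(M)$, where $E(M)$ is generated by the $U_F$. The group $E(R^n)$ is normal in $\GL_n(R)$ and contains the elementary matrices with entries in $I$. Hence $E_n(R,I)\subseteq E(R^n)\subseteq\ker\kappa$. For $n\geq3$, the map $\Gamma(R^n)/E_n(R,I)\to K_1(R,I)$ is an isomorphism by \cite[\S4]{BMS}, and the first claim follows.

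Surjectivity in the second claim is now clear. For injectivity, let $\gamma\in\Gamma(N)$ satisfy $\kappa(\gamma)=1$, and choose $N'$ with $N\oplus N'\cong R^m$ and $m\ge3$. Then $\gamma\oplus1\in E(N\oplus N')$. So $\gamma\oplus1$ lies in $E(N\oplus N'\oplus N)=E(N\oplus R^m)$.
\end{proof}

\subsection{Unimodular sequences}

A sequence $\sigma=(x_1,\dots,x_p)$ in $M$ is \emph{unimodular} if it is a basis of a free summand $\langle\sigma\rangle$. We write $M/\sigma$ for the quotient, so that $g(M/\sigma)=g(M)-p$. We use set notation for subsequences.

Let $X^\sigma\subseteq X(M)$ be the subcategory of flags with $\sigma\subseteq F_1$ and of morphisms represented by elements fixing $\sigma$ pointwise. Then $X^\sigma=\bigcap_{x\in\sigma}X^x$. Dividing by $\langle\sigma\rangle$, and discarding a zero member if one arises, defines a functor
\[
q_\sigma\colon X^\sigma\to X(M/\sigma).
\]

\begin{lemma}\label{lem:quot}
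The functor $q_\sigma$ is an equivalence. More generally, if $\rho\subseteq\sigma$, then $q_\rho$ restricts to an equivalence $X^\sigma\to X(M/\rho)^{\sigma-\rho}$.
\end{lemma}
\begin{proof}
If $M/\sigma=0$, then $X^\sigma$ is a point. Otherwise write $M=N\oplus V$ with $V=\langle\sigma\rangle$. The stabiliser of $\sigma$ in $\Gamma(M)$ is $\Gamma(N)\ltimes\Hom(N,IV)$, and $U_{\ell_VG}=U_G\ltimes\Hom(N,IV)$. Hence $\ell_V$ is left adjoint to $q_\sigma$. The second claim follows from the first, as $q_\sigma=q_{\sigma-\rho}q_\rho$.
\end{proof}

In particular the section $i_V\colon X(N)\to X^\sigma$ of $q_\sigma$ is an equivalence, so the inclusion $X^\sigma\subseteq X(M)$ is a model for stabilisation.

Let $\mathcal U_p(M)$ be the set of unimodular sequences of length $p\ge0$. For $p\ge1$ these are the $(p-1)$-simplices of a semisimplicial set $\mathcal U(M)$. The following result is due to van der Kallen for free modules and to Friedrich in general.

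\begin{theorem}[{\cite[Theorem 2.6]{vdK}, \cite[Theorem 2.4]{Friedrich}}]\label{thm:vdK}
If a module over a ring of stable rank $s$ has a free summand of rank $g$, then its semisimplicial set of unimodular sequences is $(g-s-1)$-connected.
\end{theorem}

Thus $\mathcal U(M)$ is $(g(M)-3)$-connected, and if $I\neq R$, then $\mathcal U(\bar M)$ is $(\rk M-2)$-connected. The quotient by $\Gamma(M)$ satisfies a better bound than $\mathcal U(M)$; compare \cite{MPP} for the case $R=\Z$ and $I$ prime.

\begin{lemma}\label{lem:orbits}
The semisimplicial set $\bar{\mathcal U}=\Gamma(M)\backslash\mathcal U(M)$ is $(g(M)-2)$-connected.
\end{lemma}
\begin{proof}
Put $g=g(M)$ and $n=\rk M$. If $I=R$, then by cancellation $\bar{\mathcal U}$ has exactly one simplex in each dimension $\le g-1$. It is therefore the $(g-1)$-skeleton of a contractible complex.

Suppose $I\ne R$. We claim that reduction $\bar{\mathcal U}_p\to\mathcal U_p(\bar M)$ is bijective for $p\le n-1$. It is surjective because $\SL(M)$ surjects onto $\SL(\bar M)$, which acts transitively on the target. If $\sigma\equiv\sigma'$ modulo $I$, choose $h\in\SL(M)$ with $h\sigma=\sigma'$. Then $\bar h$ fixes $\bar\sigma$. The stabiliser $\SL(M/\sigma)\ltimes\Hom(M/\sigma,\langle\sigma\rangle)$ of $\sigma$ in $\SL(M)$ surjects onto that of $\bar\sigma$ in $\SL(\bar M)$, so we can correct $h$ to lie in $\Gamma(M)$. This proves the claim.

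If $M$ is not free, then $\bar{\mathcal U}$ is the $(n-2)$-skeleton of $\mathcal U(\bar M)$ and $g=n-1$, so we are done. If $M=R^n$, then the top simplices of $\bar{\mathcal U}$ are those bases of $\bar R^n$ which lift to bases of $R^n$. These include all bases of determinant $\pm1$. Let $(v_1,\dots,v_n)$ be any basis of $\bar R^n$, of determinant $d$, and put $w=d^{-1}\sum v_i$. Each sequence $(v_1,\dots,\hat v_i,\dots,v_n,w)$ has determinant $\pm1$, so $w$ cones off the boundary of $(v_1,\dots,v_n)$ inside $\bar{\mathcal U}$. Thus $\mathcal U(\bar M)$ is obtained from $\bar{\mathcal U}$ by attaching $(n-1)$-cells along nullhomotopic maps, and $\bar{\mathcal U}$ is $(n-2)$-connected.
\end{proof}

\section{Calculational tools}

\subsection{A vanishing theorem}

Let $\Sub(N)$ be the poset of non-zero summands of $N\neq 0$, including $N$ itself. It is contractible. For a module $J$, let $\Pi(N,J)$ be the poset of pairs $(W,\phi)$ with $W\in\Sub(N)$ and $\phi\in\Hom(W,J)$, ordered by extension. The next lemma is a relative Solomon--Tits theorem of a familiar kind (compare \cite{Lusztig,Charney80}).

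\begin{lemma}\label{lem:ST}
If $N$ has rank $k\ge1$, then $\Pi(N,J)$ is $(k-2)$-connected.
\end{lemma}
\begin{proof}
This is clear for $k=1$. For $k\ge2$, write $N=H\oplus L$ with $L$ of rank one. The subposet $\Pi_0$ where $W\cap H\ne0$ deformation retracts onto $\Pi(H,J)$ by restricting to $W\cap H$. The remaining elements $(W,\phi)$ have $W$ of rank one, so they are minimal and their links lie in $\Pi_0$. Subtracting an extension of $\phi$ to $N$ identifies the link of $(W,\phi)$ with $\Pi(N/W,J)$, which is $(k-3)$-connected by induction.

The retraction maps the link of $(L,0)$ isomorphically to $\Pi(H,J)$, so $\Pi_0\cup\{(L,0)\}$ is contractible. Hence $\Pi(N,J)$ is equivalent to a wedge of suspensions of $(k-3)$-connected spaces.
\end{proof}

Let $\Sub_\Gamma(M)$ be the category whose objects are the non-zero summands of $M$, and whose morphisms $V\to V'$ are the restrictions $\gamma|_V$ of those $\gamma\in\Gamma(M)$ with $\gamma V\subseteq V'$. As $U_F$ fixes $F_1$, the assignment $F\mapsto F_1$ is a functor $X(M)\to\Sub_\Gamma(M)$.

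\begin{theorem}\label{thm:vanishing}
Let $M\ne0$, let $\cL$ be any local system on $X(M)$, and let $\Phi$ be a functor from $\Sub_\Gamma(M)$ to non-negatively graded complexes of free abelian groups. Suppose that $\Phi(M)$ is $d$-connective, and that $\Phi(V)$ is $(d-k-1)$-connective whenever $V$ has corank $k\ge1$. Then
\[
C_*\big(X(M);\Phi(F_1)\otimes\cL\big)
\]
is $d$-connective.
\end{theorem}
\begin{proof}
We argue by induction on $n=\rk M$. For a module $J$, consider the contravariant functor
\[
T_J(W)=\ker\big(\Z[\Hom(W,J)]\to\Z\big).
\]

\emph{Step 1. If $N$ has rank $k$ with $1\le k<n$, and $\cL$ is any local system on $X(N)$, then $C_*(X(N)^\op;T_J(G_1)\otimes\cL)$ is $(k-1)$-connective.}

For $V\in\Sub(N)$, let $\Phi_J(V)$ be the kernel of $C_*(\Pi(V,J);\Z)\to C_*(\Sub(V);\Z)$. In degree $r$ it is the sum of the groups $T_J(W_r)$ over all chains $W_0\subseteq\dots\subseteq W_r$ in $\Sub(V)$. This is a functor on $\Sub_\Gamma(N)$, and $\Phi_J(V)$ is $(\rk V-1)$-connective by Lemma \ref{lem:ST}. By the induction hypothesis, $C_*(X(N);\Phi_J(G_1)\otimes\cL)$ is $(k-1)$-connective.

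To compare this with the complex in the claim, consider the map of double complexes
\[
\bigoplus T_J(G^p_1)\otimes\cL(G^p)\longrightarrow\bigoplus T_J(W_r)\otimes\cL(G^p).
\]
In bidegree $(p,r)$, both sums run over the simplices $G^0\to\dots\to G^p$ of $X(N)$ together with a chain $W_0\subseteq\dots\subseteq W_r$ in $\Sub(G^0_1)$. The map is restriction along $W_r\subseteq G^0_1\to G^p_1$. The target is $C_*(X(N);\Phi_J(G_1)\otimes\cL)$. The source computes the homology in the claim, because each $\Sub(G^0_1)$ is contractible.

For fixed $r$, let $\mathscr C_r$ be the category of pairs $(G,W_\bullet)$ with $W_r\subseteq G_1$. The two sides compute the homology of $\mathscr C_r^\op$ with coefficients in $T_J(G_1)\otimes\cL$ and in $T_J(W_r)\otimes\cL$, respectively. These coefficients agree on the full subcategory where $W_r=G_1$. The inclusion of this subcategory has the right adjoint $(G,W_\bullet)\mapsto(\{W_r\}\cup G,W_\bullet)$, so it is cofinal after passing to opposite categories. Hence the map of double complexes is a quasi-isomorphism.

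\smallskip
\emph{Step 2.} Let $V\subset M$ be a non-zero summand of corank $k\ge1$. Let $O_V\subseteq X(M)$ be the subcategory of flags with $V\subseteq F_1$ and of morphisms preserving $V$. Let $O_V^\circ\subset O_V$ be the full subcategory where $V\ne F_1$. \emph{Then $C_*(O_V,O_V^\circ;\cL)$ is $(k+1)$-connective for every local system $\cL$ on $O_V$.}

Write $M=V\oplus N$. The stabiliser of $V$ in $\Gamma(M)$ is $(\Gamma(V)\times\Gamma(N))\ltimes\Hom(N,IV)$. The functor
\[
O_V\to B:=B\Gamma(V)\times X(N),\qquad F\mapsto F/V,
\]
has a left adjoint given on objects by $\ell_V$. So it is an equivalence, and $\cL$ is pulled back from $B$.

The objects of $O_V^\circ$ are the flags $i_VG$ with $G\in X(N)$, and
\[
U_{i_VG}=U_G\ltimes\Hom(N/G_1,IV).
\]
Hence $O_V^\circ(i_VG,i_VG')=B(G,G')\times\Hom(G_1,IV)$, and $O_V^\circ$ is the Grothendieck construction of the contravariant functor $G\mapsto B\!\Hom(G_1,IV)$ on $B$. By Thomason's theorem (\cite{Thomason}),
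\[
C_*(O_V,O_V^\circ;\cL)\simeq C_*\big(B^\op;\widetilde C_*(B\!\Hom(G_1,IV);\Z)\otimes\cL\big)[1].
\]
The reduced bar complex appearing here vanishes in degree $0$, and in degree $j\ge1$ it is $T_{J}(G_1)$ with $J=(IV)^{\oplus j}$. By Step 1 and the spectral sequence for the projection $B\to B\Gamma(V)$, the right hand side is $((k-1)+1+1)$-connective.

\smallskip
\emph{Step 3.} Filter $\Phi$ by the subfunctors which agree with $\Phi$ in ranks $\ge m$ and vanish in ranks $<m$. The $m$'th graded piece of $C_*(X(M);\Phi(F_1)\otimes\cL)$ is spanned by the simplices $F^0\to\dots\to F^p$ with $\rk F^0_1=m$. For $m=n$ it is $C_*(B\Gamma(M);\Phi(M)\otimes\cL)$, which is $d$-connective.

For $m<n$, it is the chain complex of the category of pairs $(F,V)$, where $V\subseteq F_1$ is a summand of rank $m$, relative to the subcategory where $V\ne F_1$. Choosing one $V$ in each $\Gamma(M)$-orbit, we see that it is quasi-isomorphic to
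\[
\bigoplus_{V}C_*\big(O_V,O_V^\circ;\Phi(V)\otimes\cL\big).
\]
Put $k=n-m$. The coefficients form a $(d-k-1)$-connective complex of local systems, so this piece is $d$-connective by Step 2.
\end{proof}

\subsection{Stabilising twice}

The next result says that stabilisation acts by zero on the cofibre of stabilisation, and that this remains true relative to any number of further stabilisations.

\begin{proposition}\label{prop:null}
Let $\sigma=(a,b,c_1,\dots,c_s)$ be a unimodular sequence in $M$ with $s\ge0$ and $M/\sigma\ne0$. Put $X=X(M)$ and $D=X^{c_1}\cup\dots\cup X^{c_s}$. Then the map
\[
H_*\big(X^b,X^b\cap(X^a\cup D)\big)\longrightarrow H_*(X,X^a\cup D)
\]
is zero.
\end{proposition}
\begin{proof}
Write $M=N\oplus V$ with $V=Ra\oplus Rb$ and all $c_j\in N$, and put $N'=N\oplus Ra$. Let $D_N\subseteq X(N)$ and $D_{N'}\subseteq X(N')$ be the unions defined by the $c_j$ in the same way as $D$. Set
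\[
K=i_aX(N)\cup D_{N'}\subseteq X(N'),\qquad L=i_VX(N)\cup(X^b\cap D)\subseteq X^b.
\]
We have $i_aX(N)\cap D_{N'}=i_aD_N$ and $i_VX(N)\cap D=i_VD_N$. So by Lemma \ref{lem:quot} and gluing,
\begin{enumerate}[label=(\alph*)]
\item the inclusion $L\to X^b\cap(X^a\cup D)$ is an equivalence;
\item $q_b\colon(X^b,L)\to(X(N'),K)$ is an equivalence of pairs, with section $i_b$.
\end{enumerate}

Let $S=S(N,\mathscr V)$, where $\mathscr V$ consists of all summands of $V$. Then $S\cap X^a=S(N,\mathscr V_a)$, where $\mathscr V_a$ consists of the summands containing $a$. Moreover $S\cap D=\pi^{-1}D_N$. By Lemma \ref{lem:split}, the inclusions $S\cap X^a\to S$ and $S\cap X^a\cap D\to S\cap D$ are equivalences. Hence so is $S\cap(X^a\cup D)\to S$, and therefore
\begin{enumerate}[label=(\alph*),resume]
\item the inclusion $X^a\cup D\to X^a\cup S\cup D$ is an equivalence.
\end{enumerate}

Since $L\subseteq S\cup D$, we have a map $\phi\colon H_*(X^b,L)\to H_*(X,S\cup D)$. By (a) and (c), it suffices to show that the image of $\phi$ dies in $H_*(X,X^a\cup S\cup D)$.

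Let $\SL_2(\Z)$ act on $V$ through the basis $(a,b)$ and trivially on $N$. The resulting action on $X$ preserves $S$ and $D$. We claim that it fixes the image of $\phi$ pointwise, and we check this on the two elementary generators.

First let $u$ fix $b$ and send $a$ to $a+b$. It preserves the pair $(X^b,L)$, and $q_bu=q_b$. By (b), it acts trivially on $H_*(X^b,L)$, and hence on the image of $\phi$.

Next let $u'$ fix $a$ and send $b$ to $b+a$. Consider $P=S(N',\{0,Rb\})$ with its projection $\pi\colon P\to X(N')$. We have $\pi^{-1}(i_aX(N))\subseteq S$ and $\pi^{-1}D_{N'}\subseteq D$, so $\pi^{-1}K\subseteq S\cup D$. By Lemma \ref{lem:split}, $\pi\colon(P,\pi^{-1}K)\to(X(N'),K)$ is an equivalence of pairs. Its two sections $i_b$ and $r_b$ therefore induce the same map
\[
H_*(X(N'),K)\to H_*(X,S\cup D),
\]
and by (b) the image of this map is the image of $\phi$. But $u'r_b=r_b$ as functors. Indeed, $u'$ fixes each flag $r_bF$. For $\gamma\in\Gamma(N')$, the commutator of $\gamma$ and $u'$ lies in $\Gamma(M)$ and acts trivially on $N'$ and on $M/N'$, so it belongs to $U_{r_bF}$ for every $F$. This proves the claim.

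Finally, choose $h\in\SL_2(\Z)$ with $hb=a$. The image of $\phi$ equals its translate by $h$, which is the image of $H_*(X^a,hL)$. This dies in $H_*(X,X^a\cup S\cup D)$.
\end{proof}

\section{Homological stability}

We now combine the two tools. Recall that homology is taken with coefficients in an arbitrary $\Z[K_1(R,I)]$-module $\Lambda$.

\begin{theorem}\label{thm:stab}
Let $M$ be a module and let $v\in M$ be unimodular. Then $H_q(X(M),X^v)=0$ for all $q\le g(M)-2$.
\end{theorem}
\begin{proof}
Write $X=X(M)$ and $g=g(M)$. As $X$ is connected, $H_0(X,X^\sigma)=0$ for every $\sigma$. This settles the case $g\le2$, so let $g\ge3$ and argue by induction on $g$. By Lemma \ref{lem:quot}, the induction hypothesis says that if $\tau\ne\emptyset$ and $\tau\cup x$ is unimodular, then
\begin{equation}\label{eq:IH}
H_s(X^\tau,X^{\tau\cup x})=0\qquad\text{for }s\le g-|\tau|-2.
\end{equation}
Fix $q$ with $1\le q\le g-2$. By a second induction, we assume that $H_s(X,X^v)=0$ for all $s<q$ and all $v$.

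\smallskip
\emph{Step 1: a spectral sequence.} For $p\geq0$, let $X_p$ be the category of pairs $(F,\sigma)$ with $\sigma\in\mathcal U_p(F_1)$, a morphism being a morphism $[\gamma]$ in $X$ with $\gamma\sigma=\sigma'$. Its components are indexed by the orbits $[\sigma]\in\bar{\mathcal U}_p$, and the component of $[\sigma]$ is equivalent to $X^\sigma$. Deleting entries of $\sigma$ defines face maps.

The total complex of $p\mapsto C_*(X_p)$ is $C_*(X;\Phi(F_1)\otimes\Lambda)$, where $\Phi(V)_p=\Z[\mathcal U_p(V)]$. By Theorem \ref{thm:vdK}, $\Phi(V)$ is $(g(V)-1)$-connective. If $V$ has corank $k\ge1$, then $g(V)-1\ge g-k-2$. So Theorem \ref{thm:vanishing} applies with $d=g-1$, and this total complex is $(g-1)$-connective.

Let $Q_p$ be the mapping cone of the map $C_*(X_p)\to\Z[\bar{\mathcal U}_p]\otimes C_*(X)$ induced by $(F,\sigma)\mapsto([\sigma],F)$. The complex $p\mapsto\Z[\bar{\mathcal U}_p]$ is $g$-connective by Lemma \ref{lem:orbits}. Hence $\operatorname{Tot}Q_\bullet$ is $g$-connective. Filtering it by $p$ gives a spectral sequence with
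\[
E^1_{p,s}=\bigoplus_{[\sigma]\in\bar{\mathcal U}_p}H_s(X,X^\sigma),\qquad E^1_{0,s}=0,\qquad E^\infty_{1,q}=0.
\]

\smallskip
\emph{Step 2: the differential $d^1\colon E^1_{2,q}\to E^1_{1,q}$ is surjective.} It suffices to show that $E^1_{p,s}$ consists of permanent cycles whenever $p\ge3$ and $s=q+2-p$. If $s\le0$ this group is zero. So assume $s\ge1$, whence $p\le g-1$.

Fix $\sigma\in\mathcal U_p(M)$ and $a\in\sigma$. Then $M/\sigma\ne0$. Since $s<q$ and $s\le g-p$, our two induction hypotheses give $H_s(X^\tau,X^{\tau\cup x})=0$ for $0\le|\tau|\le p-2$. Thus $H_s(X,X^{\sigma-a})=0$, and
\begin{equation}\label{eq:onto}
H_s(X^{\sigma-a},X^\sigma)\to H_s(X,X^\sigma)\quad\text{is surjective.}
\end{equation}

For $\rho\subseteq\sigma$, let $Z^\rho$ be the total complex of the cube of mapping cones $C_*(X,X^\tau)$, $\rho\subseteq\tau\subseteq\sigma$, with the term $\tau$ shifted by $|\tau|$. Each $Z^\rho$ is a quotient of $Z^\emptyset$, and $Z^\sigma=C_*(X,X^\sigma)[p]$. There is a filtered map $Z^\emptyset\to\operatorname{Tot}Q_\bullet$, which in filtration $p$ is the inclusion of the summand $[\sigma]$. We must therefore show that $H_{p+s}(Z^\emptyset)\to H_{p+s}(Z^\sigma)$ is surjective.

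For $\rho\ne\sigma$, Mayer--Vietoris gives
\[
Z^\rho\simeq C_*\Big(X^\rho,\bigcup_{x\in\sigma-\rho}X^{\rho\cup x}\Big)[|\rho|+1].
\]
Let $\rho\subsetneq\sigma-a$ and let $b\in\sigma-a-\rho$. The connecting homomorphism of the surjection $Z^\rho\to Z^{\rho\cup b}$ is, up to sign and shift, the map
\[
H_*\Big(X^{\rho\cup b},\bigcup_xX^{\rho\cup b\cup x}\Big)\longrightarrow H_*\Big(X^\rho,\bigcup_xX^{\rho\cup x}\Big),
\]
where $x$ runs through $\sigma-\rho-b$. By Lemma \ref{lem:quot} and gluing, this is the map of Proposition \ref{prop:null} for the sequence $\sigma-\rho$ in $M/\rho$, so it is zero. Thus $Z^\rho\to Z^{\rho\cup b}$ is surjective on homology, and iterating, so is $Z^\emptyset\to Z^{\sigma-a}$. Finally, $Z^{\sigma-a}\to Z^\sigma$ induces the map \eqref{eq:onto} in degree $p+s$.

\smallskip
\emph{Step 3: the map $H_{q-1}(X^v)\to H_{q-1}(X)$ is injective.} Write $\mathcal H=H_{q-1}$. Let $(v,w)$ be unimodular. By \eqref{eq:IH}, the two face maps
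\[
\mathcal H(X^v)\longleftarrow\mathcal H(X^{(v,w)})\longrightarrow\mathcal H(X^w)
\]
are surjective. Let $h\in\SL_2(\Z)$ act on $\langle v,w\rangle$ with $hv=w$, and let it act trivially on any chosen complement. It takes $X^v$ to $X^w$. It acts trivially on $\mathcal H(X^{(v,w)})$, since it acts trivially on $M/(v,w)$. So there is a unique isomorphism $\theta_{vw}\colon\mathcal H(X^v)\to\mathcal H(X^w)$ commuting with the face maps, and it is induced by $h$. Being characterised by the face maps, it depends only on the edge $[v,w]$ of $\bar{\mathcal U}$.

Now let $(v,w,x)$ be unimodular. The automorphism $\theta_{vx}^{-1}\theta_{wx}\theta_{vw}$ of $\mathcal H(X^v)$ is induced by an element of $\SL_3(\Z)$ which acts on $\langle v,w,x\rangle$, fixes $v$ and fixes a complement. On $M/v$ it acts by an element of $\SL_2(\Z)$, through the basis $(w,x)$. One elementary generator of this $\SL_2(\Z)$ fixes $w$ and acts trivially on $M/(v,w)$. It therefore acts trivially on $\mathcal H(X(M/v)^w)$, and this group surjects onto $\mathcal H(X(M/v))\cong\mathcal H(X^v)$. The same applies to the other generator, with $x$ in place of $w$. Hence $\theta_{vx}=\theta_{wx}\theta_{vw}$.

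The isomorphisms $\theta$ thus define a local system on $\bar{\mathcal U}$, whose zeroth homology is the cokernel of the difference of face maps $\mathcal H(X_2)\to\mathcal H(X_1)$. As $g\ge3$, the complex $\bar{\mathcal U}$ is simply connected by Lemma \ref{lem:orbits}. So each $\mathcal H(X^v)$ maps isomorphically to this cokernel. An element of the kernel of $\mathcal H(X^v)\to\mathcal H(X)$ is the boundary of an element of $E^1_{1,q}$. By Step 2 it lies in the image of $\mathcal H(X_2)$, and so it is zero.

\smallskip
\emph{Step 4: conclusion.} Let $\mathcal I_v\subseteq H_q(X)$ be the image of $H_q(X^v)$; it depends only on $[v]$. For unimodular $(v,w)$, Proposition \ref{prop:null} with $D=\emptyset$ says that
\begin{equation}\label{eq:zero}
H_q(X^v,X^{(v,w)})\to H_q(X,X^w)\quad\text{is zero,}
\end{equation}
so $\mathcal I_v\subseteq\mathcal I_w$. By symmetry and the connectedness of $\bar{\mathcal U}$, the subgroup $\mathcal I=\mathcal I_v$ is independent of $v$. By Step 3, $H_q(X,X^v)=H_q(X)/\mathcal I$. Let $\epsilon\colon E^1_{1,q}\to H_q(X)/\mathcal I$ be the sum of these identifications.

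Let $t\in H_q(X,X^{(v,w)})$, and choose $y\in H_q(X)$ with the same image as $t$ in $H_q(X,X^v)$. Then $t-y$ comes from $H_q(X^v,X^{(v,w)})$. By \eqref{eq:zero}, $t$ and $y$ also have the same image in $H_q(X,X^w)$. Hence $\epsilon(d^1t)=y-y=0$. Both $\epsilon$ and $d^1$ are surjective, so $H_q(X,X^v)=H_q(X)/\mathcal I=0$.
\end{proof}

\begin{corollary}\label{cor:stab}
Let $N$ and $W$ be non-zero modules. The stabilisation map $X(N)\to X(N\oplus W)$ is an isomorphism on $H_q(-;\Lambda)$ for $q\le g(N)-2$. If $W$ is free, it is surjective for $q=g(N)-1$.
\end{corollary}
\begin{proof}
For free $W$, this follows from Theorem \ref{thm:stab} and Lemma \ref{lem:quot}. In general, choose $W'\neq 0$ with $W\oplus W'$ free, and consider
\[
X(N)\xrightarrow{i_W}X(N\oplus W)\xrightarrow{i_{W'}}X(N\oplus W\oplus W')\xrightarrow{i_W}X(N\oplus W\oplus W'\oplus W).
\]
Both composites of two consecutive maps are isomorphisms in degrees $\le g(N)-2$. Hence so are all three maps.
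\end{proof}

\section{The stable homotopy type}

In this section we identify $\colim_kX(R^k)$, by exhibiting it as a component of the fibre of a functor $\cT\to\cB$ after stabilisation. Here $\cT$ is contractible and $\cB$ is a delooping of $K(R,I)$.

\subsection{A delooping of relative K-theory}

Let $\cP$ be the exact category of modules, and let $\bar\cP$ be the exact category of finitely generated free $\bar R$-modules. By cofinality, $K(R,I)$ is the loop space of the homotopy fibre of the map $Q\cP\to Q\bar\cP$ of Q-constructions.

Quillen's extension category $\mathscr E$ of $\bar\cP$ has as objects the short exact sequences $A_0\to B_0\to C_0$. A morphism from $A_0'\to B_0'\to C_0'$ to $A_0\to B_0\to C_0$ is a split injection $j\colon B_0'\to B_0$ with $A_0\subseteq j(A_0')$. It exhibits $C_0'$ as a subquotient of $C_0$, and this defines a functor $\mathscr E\to Q\bar\cP$. Put
\[
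\cB=\mathscr E\times_{Q\bar\cP}Q\cP.
\]
We write objects of $\cB$ as $(A_0\subseteq B_0,C)$, where $C$ is a module and an isomorphism $B_0/A_0\cong\bar C$ is understood. Adding a copy of $\bar R$ to $A_0$ and to $B_0$ defines a functor $\bar s\colon\cB\to\cB$.

\begin{lemma}\label{lem:base}
The functor $\bar s$ is an equivalence, and $\Omega\cB\simeq K(R,I)$.
\end{lemma}
\begin{proof}
The groupoid $\mathscr S$ of isomorphisms in $\bar\cP$ acts on $\mathscr E$ and on $\cB$ by adding a summand to $A_0$ and $B_0$. We use the following results of Quillen (\cite{Grayson}, \cite[IV.4 and IV.7]{Weibel}):
\begin{enumerate}[label=(\roman*)]
\item the localisation $\mathscr S^{-1}\mathscr E$ is contractible;
\item $\mathscr S^{-1}\mathscr E\to Q\bar\cP$ is fibred, and its base change functors are equivalences;
\item if $\mathscr S$ acts on a category $\mathscr C$ by equivalences, then $\mathscr C\to\mathscr S^{-1}\mathscr C$ is an equivalence.
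\end{enumerate}
The category $\mathscr S^{-1}\cB$ is the pullback of the fibred category in (ii) to $Q\cP$. By (i), (ii) and Quillen's Theorem B, it is the homotopy fibre of $Q\cP\to Q\bar\cP$.

The category $\cB$ is connected. Indeed, if $A$ is a free module with $\bar A\cong A_0$, there are morphisms
\[
(A_0\subseteq B_0,C)\leftarrow(A_0\subseteq A_0,0)\to(0\subseteq A_0,A)\leftarrow(0\subseteq0,0).
\]
Moreover, $\cB$ is monoidal under direct sum, and $A_0\in\mathscr S$ acts by adding the object $(A_0\subseteq A_0,0)$. Each such functor, and in particular $\bar s$, is therefore homotopic to the identity. Now apply (iii).
\end{proof}

\subsection{A contractible total category}

\begin{definition}
The category $\cT$ has as objects the pairs $(B,F)$, where $B$ is a module and $F$ is a chain of non-zero summands of $B$. The chain may be empty and need not contain $B$. A morphism $(B',F')\to(B,F)$ is a class of split injections $j\colon B'\to B$ such that $F\subseteq jF'$ as sets of summands, taken modulo precomposition with $U_{F'\cup\{B'\}}\le\Gamma(B')$.
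\end{definition}

We write $A$ for the largest member of $F$, with $A=0$ if $F$ is empty. Thus $F$ is a flag in $A$. Composition is well defined. Indeed, an element of $U_{F\cup\{B\}}$ is the identity modulo $A\subseteq jB'$, so it preserves $jB'$; since $F\subseteq jF'$, its restriction belongs to $U_{F'\cup\{B'\}}$.

A morphism gives inclusions $A\subseteq jA'\subseteq jB'\subseteq B$, and so exhibits $B'/A'$ as a subquotient of $B/A$. The group $U_{F'\cup\{B'\}}$ acts trivially on $\bar B'$ and on $B'/A'$. Hence there is a functor
\[
t\colon\cT\to\cB,\qquad(B,F)\mapsto(\bar A\subseteq\bar B,\,B/A).
\]

\begin{lemma}\label{lem:total}
The category $\cT$ is contractible.
\end{lemma}
\begin{proof}
Let $\cT_n$ be the full subcategory where $\rk B\le n$, so that $\cT_0$ is a point. For $n\ge1$, let $\cT_n'\subset\cT_n$ be the full subcategory obtained by omitting the objects with $\rk B=n$ and $B\in F$. This inclusion has a left adjoint, which sends an omitted object $(B,F)$ to $(B,F-\{B\})$. So it is an equivalence.

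It remains to show that $\cT_{n-1}\to\cT_n'$ is an equivalence. Let $(B,F)$ be an object with $\rk B=n$ and $A\ne B$. The comma category $\cT_{n-1}/(B,F)$ is equivalent to the poset of pairs $(B',F')$, where $B'\subsetneq B$ is a summand and $F'\supseteq F$ is a chain in $B'$. Here $(B',F')\le(B'',F'')$ means that $B'\subseteq B''$ and $F'\supseteq F''$. The comparisons
\[
(B',F')\le(B',F)\ge(A,F)
\]
contract this poset, so Quillen's Theorem A applies.
\end{proof}

\subsection{The fibres}

For $A_0\in\bar\cP$, let $\cX(A_0)$ be the following category. An object is a module $A$ with an isomorphism $\bar A\cong A_0$ and a flag $F$ in $A$. A morphism is an isomorphism $\gamma\colon A\to A'$ over $A_0$ with $\gamma F\le F'$, taken modulo $U_F$. Thus $\cX(A_0)$ is equivalent to the disjoint union of the categories $X(A)$, over the isomorphism classes of lifts $A$ of $A_0$.

A morphism $\phi\colon b\to b^1$ in $\cB$, from $b=(A_0\subseteq B_0,C)$ to $b^1=(A_0^1\subseteq B_0^1,C^1)$, identifies $C$ with a subquotient $C''/W$ of $C^1$. It also makes $A_0$ an extension of $\bar W$ by $A^1_0$. We choose a splitting $A_0\cong A_0^1\oplus\bar W$.

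\begin{lemma}\label{lem:fibres}
The comma category $b\backslash t$ is equivalent to $\cX(A_0)$. Under these equivalences, the functor $b^1\backslash t\to b\backslash t$ induced by $\phi$ corresponds to
\[
r_W\colon\cX(A^1_0)\to\cX(A_0^1\oplus\bar W),
\]
where $r_0$ means the identity.
\end{lemma}
\begin{proof}
Let $\cT_b\subseteq b\backslash t$ be the full subcategory where $b\to t(B,F)$ is an isomorphism. We first show that $(B,F)\mapsto(A,F)$ is an equivalence of categories $\cT_b\to\cX(A_0)$. It is essentially surjective, as we may take $B=A\oplus C$. It is full: after splitting $B'=A'\oplus C$ and $B=A\oplus C$, extending a morphism amounts to lifting a prescribed map $C\to\bar A$ to $A$. It is faithful, because an element of $\Gamma(B)$ which restricts to an element of $U_F$ on $A$ and is trivial on $B/A$ lies in $U_{F\cup\{B\}}$.

Next, let $b\to t(B^1,F^1)$ be any object of $b\backslash t$. It determines summands $A^1\subseteq A\subseteq B\subseteq B^1$ and an isomorphism $b\cong t(B,F)$, where $F=F^1\cup\{A\}$ (omit $A$ if it is zero). The inclusion $B\subseteq B^1$ is a morphism $(B,F)\to(B^1,F^1)$ under $b$.

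Every morphism $[j]\colon(B',F')\to(B^1,F^1)$ under $b$ from an object of $\cT_b$ satisfies $jB'=B$ and $jA'=A$. So it factors uniquely through $(B,F)$. Thus the inclusion $\cT_b\to b\backslash t$ has a right adjoint, and it is an equivalence. For an object coming from $\cT_{b^1}$ we have $A/A^1=W$. The formula $F=F^1\cup\{A\}$ then gives the second claim.
\end{proof}

\begin{theorem}\label{thm:stable}
There is an equivalence $\colim_k\cX(\bar R^k)\simeq K(R,I)$, where the colimit is taken along $\ell_R$. It restricts to an equivalence $\colim_kX(R^k)\simeq K(R,I)_0$.
\end{theorem}
\begin{proof}
Define $s\colon\cT\to\cT$ by sending $(B,F)$ to $R\oplus B$, with the chain consisting of $R$ and the summands $R\oplus F_j$. There is a canonical isomorphism $ts\cong\bar st$. We may take it to be an equality, by including the quotients $\bar B$ and $B/A$ in the data of an object of $\cT$.

Let $t_\infty\colon\cT_\infty\to\cB_\infty$ be the colimit of $t$ along $s$ and $\bar s$. By Lemmas \ref{lem:base} and \ref{lem:total}, $\cT_\infty$ is contractible and $\Omega\cB_\infty\simeq K(R,I)$. Comma categories commute with filtered colimits. So by Lemma \ref{lem:fibres}, the comma categories of $t_\infty$ are equivalent to the colimits $\colim_k\cX(\bar R^k\oplus A_0)$, and the transition functors are
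\begin{equation}\label{eq:transition}
r_W\colon\colim_k\cX(\bar R^k\oplus A_0)\longrightarrow\colim_k\cX(\bar R^k\oplus A_0\oplus\bar W).
\end{equation}
By Quillen's Theorem B, it suffices to show that these are equivalences.

We first consider $\pi_0$. If $I=R$, both sets of components are $K_0(R)$, and the map adds $[W]$. If $I\ne R$, then taking determinants identifies the isomorphism classes of lifts of a non-zero free $\bar R$-module with those of its determinant. This follows from Steinitz's theorem and the surjectivity of $\SL(A)\to\SL(\bar A)$. In these terms $r_W$ is given by tensoring with $\det W$, so it is again bijective.

On a component, \eqref{eq:transition} is the map $\colim_kX(R^k\oplus M)\to\colim_kX(R^k\oplus M\oplus W)$ for some module $M$. By Proposition \ref{prop:pi1}, it is an isomorphism on fundamental groups, both being $K_1(R,I)$. By Corollary \ref{cor:stab} with $\Lambda=\Z[K_1(R,I)]$, it is a homology isomorphism on universal covers. So it is an equivalence.
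\end{proof}

\begin{theorem}\label{thm:main}
For every Dedekind domain $R$, every non-zero ideal $I\subseteq R$ and every $n\ge1$, the map
\[
|\RBS(R^n,I)|\longrightarrow\colim_k|\RBS(R^k,I)|\simeq K(R,I)_0
\]
is $(n-1)$-connected.
\end{theorem}
\begin{proof}
It suffices to show that $X(R^m)\to X(R^{m+1})$ is $(m-1)$-connected for every $m\ge1$. This is clear for $m=1$. For $m\ge2$, the target has fundamental group $K_1(R,I)$ by Proposition \ref{prop:pi1}. By Corollary \ref{cor:stab}, the relative homology with coefficients in $\Z[K_1(R,I)]$ vanishes in degrees $\le m-1$.

Vanishing in degree one shows that the universal cover of the target pulls back to a connected space. So the map is surjective on $\pi_1$, which settles $m=2$. For $m\ge3$ the map is bijective on $\pi_1$ by Proposition \ref{prop:pi1}, and we conclude by the relative Hurewicz theorem for the universal covers.
\end{proof}

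\section{Consequences: homotopy groups and homology of the compactification}

Let $\cO$ be the ring of integers in a number field $k$, and let $\mathbf G=\operatorname{Res}_{k/\mathbb Q}\SL_n$ with $n\ge2$. Let $I\subseteq\cO$ be a non-zero ideal such that $\Gamma=\SL_n(\cO,I)$ is neat. By \cite[Theorem 4.3 and Corollary 5.1]{OJ1}, the reductive Borel--Serre compactification $\Y_n(I)$ is weakly equivalent to a category $\mathscr C^{RBS}_\Gamma$. Its objects are the rational parabolic subgroups of $\mathbf G$, and its hom-sets are
\[
\mathscr C^{RBS}_\Gamma(\mathbf P,\mathbf Q)=\{\gamma\in\Gamma\mid\gamma\mathbf P\gamma^{-1}\le\mathbf Q\}\big/\big(\Gamma\cap\mathbf{N_P}(\mathbb Q)\big),
\]
where $\mathbf{N_P}$ is the unipotent radical of $\mathbf P$.

\begin{theorem}\label{thm:geometric}
Suppose $\SL_n(\cO,I)$ is neat. Up to weak equivalence, there is an $(n-1)$-connected map $\Y_n(I)\to SK(\cO,I)$. In particular,
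\[
\pi_i\Y_n(I)\cong K_i(\cO,I)\qquad\text{for all }\ 2\le i\le n-2.
\]
\end{theorem}
\begin{proof}
Rational parabolic subgroups of $\mathbf G$ correspond to flags in $k^n$, and hence to flags in $\cO^n$. This identifies $\mathscr C^{RBS}_\Gamma$ with the subcategory of $X(\cO^n)$ consisting of the morphisms of determinant $1$.

Let $\Delta\le\cO^\times$ be the group of units congruent to $1$ modulo $I$. Every flag has automorphisms with any prescribed determinant in $\Delta$. Hence $\mathscr C^{RBS}_\Gamma$ is equivalent to the covering of $X(\cO^n)$ classified by $\det\colon X(\cO^n)\to B\Delta$. This covering is pulled back from the covering of $\colim_mX(\cO^m)\simeq K(\cO,I)_0$ defined by $\det\colon K_1(\cO,I)\to\Delta$, whose kernel is $SK_1(\cO,I)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
For $i\le n-2$ there is an isomorphism
\[
H_i(\Y_n(I);\Z)\cong H_i(SK(\cO,I);\Z).
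\]
In particular, the integral homology of $\Y_n(I)$ is independent of $n$ in this range.
\end{corollary}

\begin{example}
Let $\cO=\Z$ and let $p\ge5$ be prime. We have $K_2(\Z)=\Z/2$, $K_3(\Z)=\Z/48$, $K_4(\Z)=0$ and $K_5(\Z)=\Z$. The positive even K-groups of $\F_p$ vanish, and $K_{2j-1}(\F_p)=\Z/(p^j-1)$. By the theory of the $e$-invariant, the image of $K_3(\Z)\to K_3(\F_p)$ has order $24$; see \cite[Chapters IV and VI]{Weibel} for all these facts. The long exact sequence of relative K-theory now gives
\begin{align*}
|\pi_2\Y_n(p)|&=(p^2-1)/12&&\text{for }n\ge4,\\
\pi_3\Y_n(p)&\cong\Z/2&&\text{for }n\ge5,\\
\pi_4\Y_n(p)&\cong\operatorname{coker}\big(K_5(\Z)\to K_5(\F_p)\big)&&\text{for }n\ge6.
\end{align*}
\end{example}

\begin{remark}\label{rem:sharp}
The map of Theorem \ref{thm:geometric} need not be injective on $\pi_{n-1}$. For $n=2$, the space $\Y_2(N)$ is the compact modular curve of level $N$. It has positive genus for $N\ge6$, whereas $SK_1(\Z,N)=0$.

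For $n=3$, there are levels $N$ with non-zero cuspidal cohomology in degree two (\cite{AGG}). Cuspidal classes come from compactly supported cohomology, so they extend to $\Y_3(N)$. As this space is simply connected, its $\pi_2$ is then infinite, whereas $K_2(\Z,N)$ is finite.

The slope in Theorem \ref{thm:main} cannot be improved either. For an infinite field $k$ we have $|\RBS(k^n)|\simeq B\!\GL_n(k)^+$ by \cite{CJ}. The cokernel of $H_{n+1}(\GL_n(k))\to H_{n+1}(\GL(k))$ is the Milnor K-group $K^M_{n+1}(k)$ by \cite{NS}, and this is non-zero for all $n$ when $k=\mathbb R$.
\end{remark}

\end{document}
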